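\documentclass[11pt]{amsart}
\usepackage[a4paper,hmargin=3.2cm,vmargin=3.5cm]{geometry}
\usepackage{amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\CP{\mathbb{CP}}
\newcommand\Ascr{\mathscr{A}}
\newcommand\Cscr{\mathscr{C}}
\newcommand\Gscr{\mathscr{G}}
\newcommand\Oscr{\mathscr{O}}
\newcommand\Rscr{\mathscr{R}}
\newcommand\Uscr{\mathscr{U}}
\newcommand\Vscr{\mathscr{V}}
\newcommand\pgot{\mathfrak{p}}
\newcommand\qgot{\mathfrak{q}}
\newcommand\ri{\mathrm{i}}
\newcommand\bp{\mathbf{p}}
\newcommand\Flux{\mathrm{Flux}}
\DeclareMathOperator{\Log}{Log}

\title[Prescribing the Gauss map]{Linear corrections suffice to prescribe\\ the Gauss map of a minimal surface}
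\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}\small
\noindent{\bf Abstract}\ \
We give a short proof of the theorem of Alarc\'on, Forstneri\v c and L\'opez that every holomorphic map from an open Riemann surface to the hyperquadric $Q_{n-2}\subset\CP^{n-1}$ is the Gauss map of a conformal minimal immersion into $\R^n$, including its assertions on flux and general position. The period problem is solved by Mergelyan approximation and finite systems of linear equations, without period dominating sprays, convex integration, Oka theory, or the implicit function theorem. The argument also gives the parametric version, over any compact Hausdorff space.

\smallskip
\noindent{\bf Keywords}\ \ Minimal surface, Gauss map, open Riemann surface, period problem.

\smallskip
\noindent{\bf MSC (2020):}\ \ 53A10, 30F30, 30E10.
\end{quote}

\section{Introduction}\label{sec:intro}

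Let $M$ be a connected open Riemann surface and let $n\ge3$. A smooth map $X=(X_1,\ldots,X_n)\colon M\to\R^n$ is a conformal minimal immersion precisely when its $(1,0)$-differential $\partial X$ is holomorphic, has no zeros, and satisfies $\sum_j(\partial X_j)^2=0$; see \cite{Osserman}. Its {\em generalized Gauss map} $G_X=[\partial X_1:\cdots:\partial X_n]$ is then a holomorphic map from $M$ to the hyperquadric
\[
 Q_{n-2}=\{[z_1:\cdots:z_n]\in\CP^{n-1}: z_1^2+\cdots+z_n^2=0\}.
\]
Alarc\'on, Forstneri\v c and L\'opez showed that $G_X$ is subject to no other restriction. Our purpose is to give a short proof of their result, \cite[Theorem 1.1]{AFL}.

\begin{theorem}\label{th:Gauss}
Let $\Gscr\colon M\to Q_{n-2}$ be a holomorphic map, where $n\ge 3$.
\begin{enumerate}
\item[(a)] There is a conformal minimal immersion $X\colon M\to\R^n$ with $G_X=\Gscr$ and $\Flux_X=0$.
\item[(b)] If $\Gscr$ is full, then for every homomorphism $\pgot\colon H_1(M;\Z)\to\R^n$ there is a conformal minimal immersion $X\colon M\to\R^n$ with $G_X=\Gscr$ and $\Flux_X=\pgot$, which is an embedding if $n\ge5$ and has simple double points if $n=4$.
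\end{enumerate}
\end{theorem}

Here $\Gscr$ is {\em full} if no hyperplane contains its image, and $\Flux_X(\gamma)=\int_\gamma\Im(\partial X)$. Having {\em simple double points} means that no point has more than two preimages and that any two sheets meet transversely. By an {\em embedding} we mean an injective immersion, which is what the general position argument indicated in \cite{AFL} provides; nothing is asserted about the behaviour of $X$ at the ends of $M$.

For $n=3$, the function $z_3/(z_1-\ri z_2)$ identifies the conic $Q_1$ with $\CP^1$ and turns $G_X$ into the {\em complex Gauss map} of $X$. A line meets $Q_1$ in at most two points, so nonconstant maps are full, and we recover \cite[Corollary 1.2]{AFL}.

\begin{corollary}
Each holomorphic map $M\to\CP^1$ is the complex Gauss map of a conformal minimal immersion $M\to\R^3$ with zero flux. For a nonconstant map, the flux may be prescribed at will.
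\end{corollary}

As in \cite{AFL}, one represents $\Gscr$ by a $\C^n$-valued holomorphic $1$-form $\Phi$ and looks for a zero-free multiplier which gives $\Phi$ the required periods. We call $\Phi$ {\em full} if its components are linearly independent over $\C$. Given a homomorphism $\qgot\colon H_1(M;\Z)\to\C^n$, we say that a form {\em has periods $\qgot$} on a set if its integral over every closed curve $\gamma$ in that set equals $\qgot(\gamma)$. The multipliers come from the following case of \cite[Theorem 4.1]{AFL}; the notation is explained at the end of this section.

\begin{theorem}\label{th:main}
Let $n\ge1$, let $\Phi$ be a full $\C^n$-valued holomorphic $1$-form on $M$, and let $\qgot\colon H_1(M;\Z)\to\C^n$ be a homomorphism. Suppose that $K\subset M$ is a Runge domain, $u\in\Ascr(K)$, and $e^u\Phi$ has periods $\qgot$ on $K$. Then $u$ is a uniform limit on $K$ of functions $\tilde u\in\Oscr(M)$ such that $e^{\tilde u}\Phi$ has periods $\qgot$ on $M$.
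\end{theorem}

The hypothesis on $u$ is void when $K$ is a disc, so such functions $\tilde u$ always exist. Our argument also yields the next statement. It is not needed for Theorem \ref{th:Gauss}, but for $T=[0,1]$ it contains the main technical result of \cite{AFL}, Theorem 1.5 there.

\begin{theorem}\label{th:family}
Let $T$ be a compact Hausdorff space and $n\ge1$. Let $\Phi_t$ and $\qgot_t$ $(t\in T)$ be continuous families of full $\C^n$-valued holomorphic $1$-forms on $M$ and of homomorphisms $H_1(M;\Z)\to\C^n$. There is a continuous family $u_t\in\Oscr(M)$ such that $e^{u_t}\Phi_t$ has periods $\qgot_t$ for all $t\in T$, and $u_t=0$ whenever $\Phi_t$ already has periods $\qgot_t$.
\end{theorem}

Exponential multipliers built along an exhaustion go back to Gunning and Narasimhan \cite{GN} and to Kusunoki and Sainouchi \cite{KS}, who treated scalar forms. The proof in \cite{AFL} (see also \cite[Chapter 5]{Book}) obtains approximate periods by a variant of convex integration, extends the multiplier by Oka theory, and removes the errors with period dominating sprays, constructed on a Runge homology basis, and the implicit function theorem. Alarc\'on and L\'arusson \cite{AL} extended it to the parameter spaces $[0,1]^k$, keeping the sprays.

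We retain the exhaustion and replace the rest by two elementary lemmas. Lemma \ref{lem:arc} prescribes the integral over an arc by a multiplier $1+\ri x$ with $x$ real. This choice is due to Alarc\'on and L\'arusson \cite[Corollary 2.6]{AL}, who use it to get approximate values along paths that span $\C^n$ over $\R$. We observe that a corner in the arc forces this spanning property for all full forms at once, and that the equation for $x$ can then be solved exactly. Lemma \ref{lem:approx} says that approximation by exponentials can preserve any finite set of bounded linear functionals. It is a multiplicative version of the theorem of Walsh and Yamabe \cite{Yamabe} on simultaneous approximation and interpolation. Since it has no nondegeneracy hypothesis, no period domination has to be established. For general position, whose details are omitted in \cite{AFL}, we use difference maps as in \cite{AF,AFL16} and Baire's theorem as in \cite{AFL16,ALo}. The perturbations needed for this are supplied by Theorem \ref{th:main} itself.

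\subsection*{Organization of the paper}
The two lemmas occupy Sections \ref{sec:arcs} and \ref{sec:approx}. They are combined in Section \ref{sec:proof} to give Theorem \ref{th:main}, from which Theorem \ref{th:Gauss} is deduced in Section \ref{sec:minimal}. Parameters are added in Section \ref{sec:family}.

\subsection*{Notation and classical facts}
We write $\ri=\sqrt{-1}$, and $\Log$ is the principal logarithm on the right half-plane. Curves and arcs are piecewise smooth. The space $\Oscr(M)$ of holomorphic functions carries the compact-open topology. For a compact set $S\subset M$, let $\Ascr(S)$ be the Banach algebra of continuous functions on $S$ that are holomorphic in the interior $\mathring S$, with the supremum norm $\|\cdot\|_S$. We call $S$ {\em Runge} if $M\setminus S$ has no relatively compact component. A {\em Runge domain} is a connected, smoothly bounded, compact Runge domain; every compact set lies in the interior of one. We use four standard facts.

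\begin{enumerate}
\item[(A)] If $S$ is Runge, then $\Oscr(M)$ is dense in $\Ascr(S)$ (the Mergelyan--Bishop theorem \cite{Bishop}). In particular, for $g\in\Ascr(S)$ the integral of $g\Phi$ over a closed curve in $S$ depends only on its homology class.

\item[(B)] If $K\subset\mathring L$ are Runge domains, there are pairwise disjoint Jordan arcs $E_1,\ldots,E_m\subset\mathring L$ $(m\ge0)$, each meeting $K$ exactly in its endpoints, such that $S=K\cup E_1\cup\cdots\cup E_m$ is Runge and is a deformation retract of $L$.

Indeed, each component of $L\setminus\mathring K$ meets $bK$, as $L$ is connected, and meets $bL$, as $K$ is Runge. Hence $L$ is obtained from a collar neighbourhood of $K$ by attaching bands. Take their cores, prolonged to $bK$. Every point of $L\setminus S$ can be joined to $bL$ avoiding $S$, so $S$ is Runge.

\item[(C)] Every holomorphic line bundle on $M$ is trivial \cite[Theorem 30.3]{Forster}.

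\item[(D)] If $W$ is a Euclidean space, $\Omega$ is a manifold, and $F\colon W\times\Omega\to\R^d$ is a smooth submersion, then $F(w,\cdot)$ is transverse to $0$ for almost every $w\in W$ \cite[Chapter 2, \S3]{GP}.
\end{enumerate}

\section{Multipliers on arcs with a corner}\label{sec:arcs}

In this section we prescribe the integral along one arc. We exploit the familiar fact that the nodal lines of a harmonic function can only meet at rational multiples of $\pi$.

\begin{definition}
A Jordan arc $E\subset M$ {\em has a corner} if, away from its endpoints, it contains a subarc $\Gamma$ which in some holomorphic coordinate $z$ is the union of two segments $[0,r]$ and $[0,re^{\ri}]$, $r>0$. Thus the angle is one radian.
\end{definition}

Any arc can be given a corner by a modification inside a small disc. In particular, we may assume that the arcs in (B) have corners.

\begin{lemma}\label{lem:arc}
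Let $\Phi$ be a full $\C^n$-valued holomorphic $1$-form on $M$, let $E$ be an oriented arc with a corner, and let $\alpha\in\C^n$. There is a continuous function $u\colon E\to\C$, with any given values at the endpoints, such that $\int_Ee^u\Phi=\alpha$.
\end{lemma}

\begin{proof}
Let $\Rscr$ be the space of continuous real functions on $E$ that vanish outside $\Gamma$. We claim that the real linear map
\begin{equation}\label{eq:real}
 \Rscr\ni x\longmapsto\int_E x\,\Phi\in\C^n
\end{equation}
is surjective. If not, its image is annihilated by $\Re\lambda$ for some complex linear functional $\lambda\ne0$, and so the real form $\Re(\lambda\circ\Phi)$ vanishes along both segments of $\Gamma$. Since $\Phi$ is full, $\lambda\circ\Phi=(cz^{m-1}+O(z^m))\,dz$ with $c\ne0$ and an integer $m\ge1$. Substituting $z=s$ and $z=se^{\ri}$ and letting $s\downarrow0$, we find $\Re c=\Re(ce^{\ri m})=0$. Hence $\sin m=0$, which is impossible because $\pi$ is irrational.

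Choose a continuous function $v$ on $E$ which has the given end values and vanishes on $\Gamma$. By the claim, some $x\in\Rscr$ satisfies
\begin{equation}\label{eq:x}
 \ri\int_E x\,\Phi=\alpha-\int_Ee^v\Phi .
\end{equation}
Put $u=v+\Log(1+\ri x)$. As $v=0$ wherever $x\neq0$, we have $e^u=e^v+\ri x$, and the lemma follows.
\end{proof}

\section{Approximation with fixed periods}\label{sec:approx}

The next lemma passes from a Runge set to a larger set. It involves neither the form $\Phi$ nor the topology of $M$.

\begin{lemma}\label{lem:approx}
Let $S\subset L\subset M$ be compact sets with $S$ Runge, and let $\Lambda\colon\Ascr(S)\to\C^N$ be a bounded linear map. Every $u\in\Ascr(S)$ is a uniform limit on $S$ of functions $\tilde u\in\Ascr(L)$ with $\Lambda(e^{\tilde u})=\Lambda(e^u)$.
\end{lemma}

\begin{proof}
Replacing $\C^N$ by the image of $\Lambda$, we may assume that $\Lambda$ is surjective. Since $e^u$ is invertible in $\Ascr(S)$, the subspace $e^u\Oscr(M)$ is dense by (A), so $\Lambda$ maps it onto $\C^N$. Fix an $N$-dimensional subspace $W\subset\Oscr(M)$ on which $w\mapsto\Lambda(e^uw)$ is an isomorphism.

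By (A) there are $v_k\in\Oscr(M)$ converging to $u$ uniformly on $S$. The maps $W\ni w\mapsto\Lambda(e^{v_k}w)$ converge to the above isomorphism. Hence, for large $k$, the linear system
\begin{equation}\label{eq:w}
 \Lambda(e^{v_k}w_k)=\Lambda(e^u-e^{v_k})
\end{equation}
has a unique solution $w_k\in W$, and $w_k\to0$ in $W$. As $W$ is finite dimensional, $\|w_k\|_L\to0$. For large $k$ the functions $\tilde u_k=v_k+\Log(1+w_k)$ therefore belong to $\Ascr(L)$. They converge to $u$ uniformly on $S$, and \eqref{eq:w} says that $\Lambda(e^{\tilde u_k})=\Lambda(e^u)$.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

Fix $\epsilon>0$ and exhaust $M$ by Runge domains $K=K_0\subset K_1\subset\cdots$ with $K_j\subset\mathring K_{j+1}$. Starting from $u_0=u$, we construct $u_j\in\Ascr(K_j)$ such that
\begin{equation}\label{eq:induction}
 e^{u_j}\Phi\ \text{ has periods $\qgot$ on $K_j$},\qquad \|u_{j+1}-u_j\|_{K_j}<2^{-j-1}\epsilon .
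\end{equation}
The limit $\tilde u=\lim u_j$ is then holomorphic on $M$, the form $e^{\tilde u}\Phi$ has periods $\qgot$, and $\|\tilde u-u\|_K<\epsilon$.

Suppose that $u_j$ has been found. Let $S=K_j\cup E_1\cup\cdots\cup E_m$ be given by (B) for the pair $K_j\subset K_{j+1}$, each arc having a corner. Complete $E_\nu$ to a closed curve $\gamma_\nu$ by a path $E'_\nu$ in $K_j$. Together with a homology basis $\gamma_{m+1},\ldots,\gamma_l$ of $K_j$, these curves form a basis of $H_1(S;\Z)=H_1(K_{j+1};\Z)$. Define
\begin{equation}\label{eq:Lambda}
 \Lambda\colon\Ascr(S)\to(\C^n)^l,\qquad \Lambda(g)=\Big(\int_{\gamma_\nu}g\,\Phi\Big)_{\nu=1}^l .
\end{equation}
By Lemma \ref{lem:arc}, $u_j$ extends continuously over the arcs so that
\[
 \int_{E_\nu}e^{u_j}\Phi=\qgot(\gamma_\nu)-\int_{E'_\nu}e^{u_j}\Phi,\qquad\nu=1,\ldots,m.
\]
The extension lies in $\Ascr(S)$, since $\mathring S=\mathring K_j$, and $\Lambda(e^{u_j})=(\qgot(\gamma_\nu))_{\nu=1}^l$. Lemma \ref{lem:approx} with $L=K_{j+1}$ gives $u_{j+1}\in\Ascr(K_{j+1})$, as close to $u_j$ on $S$ as we wish, with $\Lambda(e^{u_{j+1}})=\Lambda(e^{u_j})$. Thus $e^{u_{j+1}}\Phi$ has periods $\qgot$ on $K_{j+1}$, which closes the induction. \qed

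\section{Application to minimal surfaces}\label{sec:minimal}

We now prove Theorem \ref{th:Gauss}, beginning with the existence statements. Apply (C) to the tensor product of $T^*M$ with the pullback by $\Gscr$ of the tautological line bundle. A nowhere vanishing section is a zero-free holomorphic $1$-form $\Phi=(\phi_1,\ldots,\phi_n)$ with $[\phi_1:\cdots:\phi_n]=\Gscr$. It satisfies $\sum_j\phi_j^2=0$, and it is full if and only if $\Gscr$ is.

Fix $p_0\in M$. For $h\in\Oscr(M)$ such that $h\Phi$ has purely imaginary periods, set
\[
 X[h](p)=2\,\Re\int_{p_0}^p h\,\Phi,\qquad p\in M.
\]
This map is real linear in $h$, and $\partial X[h]=h\Phi$. So if $e^u\Phi$ has periods $\ri\pgot$, then $X[e^u]$ is a conformal minimal immersion with Gauss map $\Gscr$ and flux $\pgot$.

\begin{proof}[Proof of Theorem \ref{th:Gauss}\,{\rm(a)}]
Apply Theorem \ref{th:main}, with $\qgot=0$ and $K$ a disc, to a maximal linearly independent subfamily of $\phi_1,\ldots,\phi_n$. The other components are linear combinations of these, so we obtain $u\in\Oscr(M)$ with $e^u\Phi$ exact. Take $X=X[e^u]$.
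\end{proof}

From now on $\Phi$ is full and $\pgot$ is fixed. Put
\[
 \Uscr=\{u\in\Oscr(M): e^u\Phi\text{ has periods }\ri\pgot\},\qquad
 \Vscr=\{g\in\Oscr(M): g\Phi\text{ is exact}\}.
\]
The set $\Uscr$ is nonempty by Theorem \ref{th:main}. It is closed in the Fr\'echet space $\Oscr(M)$, and hence is a Baire space. The set $\Vscr$ is a vector space. For $k\in\{2,3\}$, let $M_k$ be the manifold of $k$-tuples $\bp=(p_1,\ldots,p_k)$ of distinct points of $M$. To a map $X\colon M\to\R^n$ we associate
\[
 \delta_kX\colon M_k\to(\R^n)^{k-1},\qquad \delta_kX(\bp)=\big(X(p_{\nu+1})-X(p_\nu)\big)_{\nu=1}^{k-1}.
\]

\begin{lemma}\label{lem:onto}
For every $\bp\in M_k$, the real linear map $\Vscr\ni g\mapsto\delta_kX[g](\bp)\in(\R^n)^{k-1}$ is surjective.
\end{lemma}

\begin{proof}
Choose a smoothly bounded closed disc $D\subset M$ and a Jordan arc $E=E_1\cup\cdots\cup E_{k-1}\subset D$, where $E_\nu$ runs from $p_\nu$ to $p_{\nu+1}$ and has a corner. Both $D$ and $E$ are Runge. Given $y=(y_\nu)\in(\R^n)^{k-1}$, Lemma \ref{lem:arc} with zero end values provides a continuous function $u$ on $E$ with $2\int_{E_\nu}e^u\Phi=y_\nu$ for each $\nu$. Approximate $u$ on $E$ by a function in $\Oscr(M)$, using (A). Then approximate the latter on $D$ by $\tilde u$ with $e^{\tilde u}\in\Vscr$, using Theorem \ref{th:main} with $\qgot=0$. This shows that $y$ lies in the closure of the image. The image is a linear subspace of $(\R^n)^{k-1}$, so it is closed.
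\end{proof}

\begin{lemma}\label{lem:dense}
Let $C\subset M_k$ be compact. The set of $u\in\Uscr$ for which $\delta_kX[e^u]$ is transverse to $0$ at all points of $C$ is open and dense in $\Uscr$.
\end{lemma}

\begin{proof}
Transversality on a compact set is stable under $\Cscr^1$-small perturbations, which gives openness. For density, let $u\in\Uscr$, let $\epsilon>0$, and let $K$ be any Runge domain so large that $p_0\in K$ and $C\subset(\mathring K)^k$.

By Lemma \ref{lem:onto} and compactness, there are a finite dimensional subspace $W\subset\Vscr$ and an open set $\Omega\supset C$ such that $W\ni g\mapsto\delta_kX[g](\bp)$ is surjective for all $\bp\in\Omega$. Hence
\[
 W\times\Omega\ni(g,\bp)\longmapsto\delta_kX[e^u+g](\bp)=\delta_kX[e^u](\bp)+\delta_kX[g](\bp)
\]
is a submersion. By (D), there are arbitrarily small $g\in W$ for which $\delta_kX[e^u+g]$ is transverse to $0$ on $C$. Take one so small that $v=u+\Log(1+e^{-u}g)$ is defined on $K$ and $\|v-u\|_K<\epsilon$.

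The form $e^v\Phi=(e^u+g)\Phi$ has periods $\ri\pgot$ on $K$. By Theorem \ref{th:main}, there are $u_j\in\Uscr$ converging to $v$ uniformly on $K$. Then $X[e^{u_j}]\to X[e^u+g]$ in $\Cscr^1(K)$. So for large $j$ the map $\delta_kX[e^{u_j}]$ is transverse to $0$ on $C$, and $\|u_j-u\|_K<\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:Gauss}\,{\rm(b)}]
Cover $M_2$ and $M_3$ by countably many compact sets. Lemma \ref{lem:dense} and Baire's theorem give $u\in\Uscr$ such that, for $X=X[e^u]$, both $\delta_2X$ and $\delta_3X$ are transverse to $0$ everywhere. We know that $G_X=\Gscr$ and $\Flux_X=\pgot$. If $n\ge5$, then $\dim_\R M_2=4<n$, so $\delta_2X$ has no zeros and $X$ is injective. If $n=4$, transversality of $\delta_2X$ says that any two sheets meet transversely. Moreover, $\delta_3X$ has no zeros because $\dim_\R M_3=6<8$, so there are no triple points.
\end{proof}

\section{Families of multipliers}\label{sec:family}

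The only equations solved in the proof of Theorem \ref{th:main} are \eqref{eq:x} and \eqref{eq:w}. Both are linear, so parameters can be handled by the following remark.

\begin{enumerate}
\item[($*$)] Let $A_t$ $(t\in T)$ be linear surjections from a vector space onto a fixed finite dimensional inner product space, with $A_tx$ continuous in $t$ for each $x$. Surjectivity on a given finite dimensional subspace is an open condition on $t$. By compactness, there is one finite dimensional subspace $W$ on which all $A_t$ are surjective. Fix an inner product on $W$. A surjection $A$ defined on $W$ has the right inverse $A^*(AA^*)^{-1}$, which depends continuously on $A$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{th:family}]
Let $T_0\subset T$ be the closed set of those $t$ for which $\Phi_t$ has periods $\qgot_t$. Call a family {\em normalized} if it is continuous in $t$ and vanishes for $t\in T_0$. We run the induction of Section \ref{sec:proof} from the zero family on a disc $K_0$, with domains, arcs and curves independent of $t$. It suffices to check that both steps preserve normalized families and that the approximation is uniform in $t$. Then \eqref{eq:induction} holds for all $t$, and the limit is the required family.

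\smallskip
\noindent{\em Extension over an arc.}
In Lemma \ref{lem:arc}, the end values $a_t,b_t$ are now normalized, and the prescribed integral $\alpha_t$ is continuous and equals $\int_E\Phi_t$ for $t\in T_0$. Take $v_t=a_t\chi_0+b_t\chi_1$, where $\chi_0,\chi_1$ are fixed continuous functions that vanish on $\Gamma$ and have end values $(1,0)$ and $(0,1)$. The right-hand side of \eqref{eq:x} is then normalized. The map \eqref{eq:real} is surjective for each $\Phi_t$, so ($*$) gives a normalized solution $x_t$. Hence $v_t+\Log(1+\ri x_t)$ is normalized.

\smallskip
\noindent{\em Approximation.}
Let $u_t\in\Ascr(S)$ be normalized, let $L=K_{j+1}$, and let $\Lambda_t$ be the map \eqref{eq:Lambda} for $\Phi_t$; it is continuous in $t$ in the operator norm. Each $\Lambda_t$ is surjective by Theorem \ref{th:main} applied to the surface $\mathring L\supset S$, whose homology is freely generated by $\gamma_1,\ldots,\gamma_l$. By (A) and ($*$), there is a finite dimensional subspace $W\subset\Oscr(M)$ on which $w\mapsto\Lambda_t(e^{u_t}w)$ is surjective for all $t$.

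Fix an integer $k\ge1$. For each $\tau\in T$ choose, by (A), a function $g_\tau\in\Oscr(M)$ with $\|u_t-g_\tau\|_S<1/k$ for all $t$ in a neighbourhood of $\tau$. Take $g_\tau=0$ if $\tau\in T_0$, and take the neighbourhood disjoint from $T_0$ otherwise. Patching finitely many $g_\tau$ by a partition of unity on $T$ gives a normalized family $v_{k,t}\in\Oscr(M)$ with $\|v_{k,t}-u_t\|_S<1/k$.

As $k\to\infty$, the maps $W\ni w\mapsto\Lambda_t(e^{v_{k,t}}w)$ converge to the above surjections uniformly in $t$. For large $k$, the right inverses in ($*$) therefore exist and are uniformly bounded. They give normalized solutions $w_{k,t}\in W$ of \eqref{eq:w} which tend to $0$ uniformly in $t$. For large $k$, the family $\tilde u_{k,t}=v_{k,t}+\Log(1+w_{k,t})\in\Ascr(L)$ is thus normalized and satisfies $\Lambda_t(e^{\tilde u_{k,t}})=\Lambda_t(e^{u_t})$, and it converges to $u_t$ uniformly on $T\times S$.
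\end{proof}

\begin{thebibliography}{99}

\bibitem{AF} A.~Alarc\'on and F.~Forstneri\v c, Null curves and directed immersions of open Riemann surfaces, {\em Invent. Math.} 196 (2014), 733--771.

\bibitem{AFL16} A.~Alarc\'on, F.~Forstneri\v c, and F.~J. L\'opez, Embedded minimal surfaces in $\R^n$, {\em Math. Z.} 283 (2016), 1--24.

\bibitem{AFL} A.~Alarc\'on, F.~Forstneri\v c, and F.~J. L\'opez, Every meromorphic function is the Gauss map of a conformal minimal surface, {\em J. Geom. Anal.} 29 (2019), 3011--3038; arXiv:1604.00514.

\bibitem{Book} A.~Alarc\'on, F.~Forstneri\v c, and F.~J. L\'opez, {\em Minimal Surfaces from a Complex Analytic Viewpoint}, Springer, 2021.

\bibitem{AL} A.~Alarc\'on and F.~L\'arusson, The space of Gauss maps of complete minimal surfaces, {\em Ann. Sc. Norm. Super. Pisa Cl. Sci.} (2024); numbering as in arXiv:2205.10790.

\bibitem{ALo} A.~Alarc\'on and F.~J. L\'opez, Generic properties of minimal surfaces, arXiv:2412.11563.

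\bibitem{Bishop} E.~Bishop, Subalgebras of functions on a Riemann surface, {\em Pacific J. Math.} 8 (1958), 29--50.

\bibitem{Forster} O.~Forster, {\em Lectures on Riemann Surfaces}, Grad. Texts in Math. 81, Springer, 1981.

\bibitem{GP} V.~Guillemin and A.~Pollack, {\em Differential Topology}, Prentice-Hall, 1974.

\bibitem{GN} R.~C. Gunning and R.~Narasimhan, Immersion of open Riemann surfaces, {\em Math. Ann.} 174 (1967), 103--108.

\bibitem{KS} Y.~Kusunoki and Y.~Sainouchi, Holomorphic differentials on open Riemann surfaces, {\em J. Math. Kyoto Univ.} 11 (1971), 181--194.

\bibitem{Osserman} R.~Osserman, {\em A Survey of Minimal Surfaces}, 2nd ed., Dover, 1986.

\bibitem{Yamabe} H.~Yamabe, On an extension of the Helly's theorem, {\em Osaka Math. J.} 2 (1950), 15--17.

\end{thebibliography}

\end{document}
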